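\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs, enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\scrS}{{\mathscr S}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\title{A criterion for quadratic points on quartic del Pezzo surfaces}
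\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutz and Viray found quartic del Pezzo surfaces without quadratic points by exhibiting a Brauer--Manin obstruction on an auxiliary fourfold. We prove that over every global function field of odd characteristic this obstruction is the only one. Over number fields, where this was known under Schinzel's hypothesis, we deduce it from the Hasse principle for quartic del Pezzo surfaces with irreducible discriminant, and hence from the finiteness of Tate--Shafarevich groups. The same results hold for all pencils of Severi--Brauer varieties of exponent $2$ with five degenerate fibers.
\end{abstract}

\maketitle

By a \emph{quadratic point} on a variety we mean a closed point of degree at most $2$. Let $X\subset \PP^4_k$ be a quartic del Pezzo surface over a global field $k$ of characteristic different from $2$. The pairs consisting of a quadric containing $X$ and a line on that quadric form a smooth projective fourfold $\calG$, and $X$ has a quadratic point if and only if $\calG(k)\neq\emptyset$ \cite[Propositions 4.2 and 4.4]{CV}. Creutz and Viray showed that $\calG$ has points over every completion of $k$ \cite[Theorem 1.2]{CV}. They later constructed surfaces over $\Q$ for which a Brauer--Manin obstruction forces $\calG(\Q)=\emptyset$ \cite{CV2}, and Navone, Santicola, Shaw and Zhang gave examples over $\F_p(t)$ \cite{NSSZ}.

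It remains to decide which surfaces do have quadratic points. We show that over function fields the obstruction used in these examples gives the complete answer. There is no restriction on the size of the constant field.

\begin{thm}\label{thm:FF}
Let $X$ be a quartic del Pezzo surface over a global function field $k$ of odd characteristic. Then $X$ has a quadratic point if and only if $\calG(\A_k)^{\Br}\neq\emptyset$.
\end{thm}

In characteristic $2$ quadratic points always exist \cite[Theorem 1.2]{CV}, so the question is now settled over all global function fields. Over number fields our result is conditional. The \emph{discriminant} of a quartic del Pezzo surface $V(Q,Q')$ is the binary quintic form $\det(aQ+bQ')$.

\begin{thm}\label{thm:NF}
Let $k$ be a number field over which quartic del Pezzo surfaces with irreducible discriminant satisfy the Hasse principle. Then an arbitrary quartic del Pezzo surface $X$ over $k$ has a quadratic point if and only if $\calG(\A_k)^{\Br}\neq\emptyset$.
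\end{thm}

By work of Morgan and Skorobogatov \cite[Theorem A]{MS}, the hypothesis holds if Jacobians of genus $2$ curves over number fields have finite $2$-primary Tate--Shafarevich groups. Both theorems follow from a statement that is unconditional over all global fields of characteristic different from $2$.

\begin{thm}\label{thm:Main}
Let $k$ be a global field of characteristic different from $2$. Let $V$ be a smooth projective geometrically integral $k$-variety, and let $\pi\colon V\to\PP^1$ be a morphism whose generic fiber is a Severi--Brauer variety. Assume that its class $\alpha\in\Br(k(\PP^1))$ is killed by $2$ and is unramified outside a finite \'etale subscheme $\scrS\subset\PP^1$ of degree $5$.

If $V(\A_k)^{\Br}\neq\emptyset$, then there is a rational map $Y\dashrightarrow V$, where $Y$ is an everywhere locally soluble quartic del Pezzo surface over $k$ with irreducible discriminant. Consequently $V(k)\neq\emptyset$ if $k$ is a function field, or is a number field as in Theorem~\ref{thm:NF}.
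\end{thm}

Over number fields, Schinzel's hypothesis implies that the Brauer--Manin obstruction is the only one for all pencils of Severi--Brauer varieties. This is due to Serre (see \cite[Theorem 4.2]{CTSD}), and it is how quadratic points on surfaces are produced in \cite{CV}. Without that hypothesis, conic bundles with five degenerate fibers were treated by Salberger and by Salberger and Skorobogatov \cite{Sal, SS}. Such conic bundles always have a rational point, whereas for $\calG$ the class $\alpha$ has index $4$ whenever $X(k)=\emptyset$. For arbitrary index there are unconditional results over $\Q$ when all degenerate fibers are rational \cite{HW}, and over number fields when there are at most three of them; see \cite{HWW}. Local-global theorems for zero-cycles, such as those of \cite{HW}, do not decide the question, since in the examples of \cite{CV2} the variety $\calG$ has a zero-cycle of degree $1$ and no rational point. Theorem~\ref{thm:Main} transfers the problem to surfaces on which a zero-cycle of degree $1$ does give a rational point, by the theorems of Amer, Brumer and Springer. Over function fields we then apply a theorem of Tian \cite{Tian}.

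The proof begins with the descent of Colliot-Th\'el\`ene and Sansuc, as used in \cite{CTSD}, which replaces $V$ by a singular intersection $W$ of three quadrics in $\PP^9$. In Section~\ref{sec:net} we show that one quadric containing $W$ is split. Its $4$-planes cut $W$ in intersections of two quadrics in $\PP^4$. In Sections~\ref{sec:sections} and~\ref{sec:local} we show that these sections degenerate badly only in codimension $2$, and we study their local points. In Section~\ref{sec:global} we find one that is everywhere locally soluble, by the fibration method with split fibers \cite{Sko}. Section~\ref{sec:proof} contains the descent and the proofs of the theorems. The device of restricting to a linear space on one quadric of a system is an old one; for pairs of quadrics it is used in \cite{HB, CT, Wei}.

Section~\ref{sec:complements} treats weak approximation, gives a class of surfaces that always have quadratic points, and describes what is left open.

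\section{Quartic del Pezzo surfaces on an intersection of three quadrics}

Throughout, $k$ is a global field of characteristic different from $2$.

\subsection{The net of quadrics}\label{sec:net}

Let $f\in k[T]$ be monic and separable of degree $5$, and let $K=k[T]/(f)=k[\theta]$. Fix $\eps,c\in K^\times$ with $\Norm_{K/k}(\eps)\in k^{\times2}$. Let $L=K[T]/(T^2-\eps)=K[\sqrt\eps]$, and write $N\colon L\to K$ for the norm. For $g\in k[T]$ of degree at most $2$, define a quadratic form on the $10$-dimensional $k$-vector space $L$ by
\[
Q_g(z):=\Tr_{K/k}\left(\frac{g(\theta)\,c\,N(z)}{f'(\theta)}\right).
\]
Let $W\subset\PP(L)=\PP^9$ be the base locus of this net, and let $W^\circ\subset W$ be the open subset where $z$ is invertible.

Euler's identities say that $\Tr_{K/k}(\theta^n/f'(\theta))=0$ for $0\le n\le 3$. Hence $\langle 1,\theta\rangle$ and $\langle1,\theta,\theta^2\rangle$ are orthogonal complements for the nondegenerate pairing $(x,y)\mapsto\Tr_{K/k}(xy/f'(\theta))$. So $z$ lies on $W$ if and only if there are scalars $u,w$ with
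\begin{equation}\label{eq:W}
cN(z)=u-\theta w.
\end{equation}
This defines a morphism $\tau\colon W^\circ\to\PP^1$, $z\mapsto(u:w)$.

\begin{lemma}\label{lem:hyperbolic}
There is a $g_0\in k[T]$ of degree at most $2$ such that $g_0(\theta)\in K^\times$ and $Q_{g_0}$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $x\in K^\times$ be such that the characteristic polynomial $h$ of $y=\eps x^2$ is separable. We claim that
\[
q(z):=\Tr_{K/k}\bigl(N(z)/h'(y)\bigr)
\]
is hyperbolic. Put $\omega=x\sqrt\eps$. If $p\in k[T]$ has degree at most $3$, then $N(p(\omega))=p(\omega)p(-\omega)$ is a polynomial of degree at most $3$ in $y$. By Euler's identities for $h$, the form $q$ vanishes on the $4$-dimensional space $\langle1,\omega,\omega^2,\omega^3\rangle$. Moreover $q$ is nondegenerate of rank $10$, and its signed discriminant is $\Norm_{K/k}(\eps)$, which is a square. This proves the claim.

Put $c'=f'(\theta)/(c\,h'(y))$. It suffices to find $z_0\in L^\times$ such that $c'N(z_0)\in\langle1,\theta,\theta^2\rangle$. Indeed, writing $c'N(z_0)=g_0(\theta)$, we get $Q_{g_0}(z)=q(z_0z)$. Thus we need an invertible rational point on
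\[
W'\colon\quad \Tr_{K/k}\bigl(c'N(z)/f'(\theta)\bigr)=\Tr_{K/k}\bigl(\theta c'N(z)/f'(\theta)\bigr)=0 .
\]

We first choose $x$ so that $W'$ has invertible points at the real places. Let $v$ be real, and let $E_v$ be the set of real embeddings of $K$ above $v$ at which $\eps$ is negative. An element of $(K\otimes k_v)^\times$ is a norm from $L\otimes k_v$ if and only if it is positive on $E_v$. Since $\eps$ has square norm, $E_v$ has $0$, $2$ or $4$ elements. A real quadratic polynomial can be made negative at any one, or any two consecutive, of the corresponding roots of $f$, and positive at the others. So there is a $g_v\in k_v[T]$ of degree at most $2$, prime to $f$, such that $g_v(\theta)c/f'(\theta)$ takes each sign equally often on $E_v$.

The values of $y$ on $E_v$ are the negative real roots of $h$, and the sign of $h'$ alternates along them. By weak approximation for $x$ we can put these values in any order we like, at all real places at once. We may therefore assume that $h'(y)$ and $g_v(\theta)c/f'(\theta)$ have the same signs on $E_v$. Then $g_v(\theta)/c'$ is a norm, which gives the required real point.

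Over $\kbar$, the variety $W'$ has equations $\sum x_iy_i=\sum\theta_ix_iy_i=0$ in suitable coordinates, where $\theta_1,\dots,\theta_5$ are the roots of $f$. Its only singularities are the ten coordinate points, and its noninvertible points are those on the coordinate hyperplanes. By Bertini's theorem and weak approximation, $W'$ has a smooth hyperplane section $W''\subset\PP^8$ over $k$ that has points at all real places and lies in no coordinate hyperplane.

If $k$ is a function field, then $W''(k)\ne\emptyset$ because $k$ is a $C_2$ field \cite{Lang}. If $k$ is a number field, then $W''$ has points at all finite places \cite{BLM} and satisfies the Hasse principle \cite[Theorem 10.1]{CTSSD}. Finally, a smooth intersection of two quadrics of dimension at least $2$ with a rational point is unirational \cite[Proposition 2.3]{CTSSD}. So $W''(k)$ is Zariski dense and contains an invertible point.
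\end{proof}

\subsection{Sections by maximal isotropic subspaces}\label{sec:sections}

Fix $g_0$ as in Lemma~\ref{lem:hyperbolic}. Let $b$ be the symmetric bilinear form on $L$ with $b(z,z)=Q_{g_0}(z)$, and let
\[
\calN:=\{g(\theta)/g_0(\theta):\deg g\le2\}\subset K .
\]
This is a $3$-dimensional space containing $k$. Its elements are self-adjoint for $b$, and the net consists of the forms $z\mapsto b(z,Rz)$ with $R\in\calN$. For $R\in\calN\otimes\kbar$, write $R_1,\dots,R_5$ for the values of $R$ at $\theta_1,\dots,\theta_5$. A nonzero polynomial $g-ag_0$ has at most two roots, so
\begin{equation}\label{eq:twice}
\text{a nonconstant $R\in\calN\otimes\kbar$ takes no value more than twice.}
\end{equation}

Let $S$ be one of the two components of the variety of maximal isotropic subspaces of $Q_{g_0}$. It is a smooth projective $k$-rational variety of dimension $10$. For a point $\Lambda$ of $S$, put
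\[
Y_\Lambda:=W\cap\PP(\Lambda).
\]
Since $Q_{g_0}$ vanishes on $\Lambda$, this is the base locus of a pencil of quadratic forms on the $5$-dimensional space $\Lambda$, indexed by $\calN/k$. If the discriminant of this pencil is nonzero and separable, then $Y_\Lambda$ is a quartic del Pezzo surface \cite[Proposition 3.26]{Wit}.

Call a pencil of quadratic forms in five variables \emph{good} if its discriminant is not identically zero and, over an algebraic closure, every member has rank at least $3$. This is an open condition in families. Let $Z\subset S$ be the closed set of those $\Lambda$ whose pencil is not good.

\begin{lemma}\label{lem:geometry}\hfill
\begin{enumerate}[(i)]
\item The discriminant of the generic pencil is irreducible and separable over $\kbar(S)$.
\item The set $Z$ has codimension at least $2$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\kbar$. There are coordinates $x_1,y_1,\dots,x_5,y_5$ on $L\otimes\kbar$ in which $b(z,Rz)=\sum R_ix_iy_i$ for all $R$. Every maximal isotropic subspace is complementary to a coordinate one. So, after interchanging $x_i$ and $y_i$ for some indices $i$, it is the graph $y=Ax$ of an alternating matrix $A$. The resulting charts $\A^{10}$ cover $S$, and the equations are the same in each. On the graph of $A$, the member indexed by $R$ is
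\[
\sum_{i<j}(R_i-R_j)A_{ij}\,x_ix_j .
\]
Up to a factor of $2$, its matrix is the symmetric matrix $M(R)$ with entries $(R_i-R_j)A_{ij}$. Note that the diagonal of $M(R)$ is zero. We view the pairs $\{i,j\}$ as edges of the complete graph on five vertices. By \eqref{eq:twice}, for nonconstant $R$ there are at most two edges with $R_i=R_j$, and they are disjoint.

We first check that the determinant $D$ of the generic symmetric $5\times5$ matrix with zero diagonal is irreducible. Such a matrix is singular if and only if it is the Gram matrix of five isotropic vectors in a fixed nondegenerate quadratic space of dimension $4$. The isotropic cone is irreducible, so the hypersurface $D=0$ is irreducible, and $D$ is a power of an irreducible polynomial. It has total degree $5$ and has degree $2$ in each variable, so the exponent is $1$.

Each $R_i-R_j$ with $i\neq j$ is a nonzero linear form on the plane $(\calN/k)\otimes\kbar$. Otherwise a nonconstant $R$ with $R_i=R_l$, for a third index $l$, would violate \eqref{eq:twice}. We may therefore choose a basis $R',R''$ of this plane such that $R''$ takes five distinct values. Put
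\[
P(A,s):=\det M(R'+sR'')\in\kbar[A,s].
\]
This polynomial is homogeneous of degree $5$ in $A$. The coefficient of $s^5$ is $D$, up to a rescaling of the variables. For a cycle $C$ of length $5$ in the graph, the coefficient in $P$ of the monomial $\prod_{\{i,j\}\in C}A_{ij}$ is
\begin{equation}\label{eq:cycle}
\pm2\prod_{\{i,j\}\in C}(R_i-R_j),\qquad\text{where } R=R'+sR''.
\end{equation}

Suppose that $P$ is reducible. Its factors are homogeneous in $A$, and their leading coefficients in $s$ multiply to the irreducible polynomial $D$. So one factor depends only on $s$, and $P(A,s_0)=0$ identically for some $s_0\in\kbar$. But after removing at most two disjoint edges, the graph still contains a cycle of length $5$, and for this cycle \eqref{eq:cycle} does not vanish at $s_0$. Hence $P$ is irreducible in $\kbar[A,s]$, and so also in $\kbar(A)[s]$.

If $P$ were inseparable, the characteristic would be $5$ and $P$ would be a polynomial in $s^5$. Then \eqref{eq:cycle} would be a fifth power. This is impossible, because by \eqref{eq:twice} the factors belonging to two adjacent edges vanish at different values of $s$. This proves (i).

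Since $P$ is irreducible, its coefficients as a polynomial in $s$ have no common factor. So the discriminant vanishes identically only in codimension at least $2$. Now suppose that at most one of the ten entries $A_{ij}$, $i<j$, is zero, and let $R$ be nonconstant. Then $M(R)_{ij}=0$ for at most three edges. Each edge lies on three of the ten triangles, so some triangle $\{i,j,l\}$ avoids all of them. The corresponding principal minor $2M(R)_{ij}M(R)_{jl}M(R)_{li}$ is nonzero, so $M(R)$ has rank at least $3$. Thus a member of rank at most $2$ can occur only where two of the $A_{ij}$ vanish. This proves (ii).
\end{proof}

\subsection{Points on the sections over local fields}\label{sec:local}

We call a common zero of a pencil \emph{nonsingular} if the differentials of two generators are independent there. The first lemma is classical (cf.\ \cite{BLM}), and we recall its proof.

\begin{lemma}\label{lem:finite}
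A good pencil over a finite field $\F$ of odd characteristic has a nonsingular common zero over $\F$.
\end{lemma}

\begin{proof}
The Chevalley--Warning theorem gives a common zero $z\neq0$. If it is singular, then it lies in the radical of some member $Q$ defined over $\F$. It does not lie in the radical of a second generator $Q'$, since the discriminant is nonzero. In suitable coordinates we thus have
\[
Q=q(x_2,\dots,x_5),\qquad Q'=x_1x_2+q'(x_2,\dots,x_5).
\]
As $q$ has rank at least $3$, its nondegenerate part is isotropic, so the zeros of $q$ outside its radical span $\F^4$. Choose one with $x_2\ne0$ and solve $Q'=0$ for $x_1$. The result is a nonsingular common zero.
\end{proof}

\begin{lemma}\label{lem:local}
Let $v$ be a place of $k$ and let $\calU_v\subset W^\circ(k_v)$ be a nonempty open set. Then the set $\Omega_v$ of $\Lambda\in S(k_v)$ such that $Y_\Lambda$ has a nonsingular point in $\calU_v$ is open and nonempty.
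\end{lemma}

\begin{proof}
Openness follows from the implicit function theorem. Let $z\in\calU_v$, and let $\Lambda\in S(k_v)$ contain $z$. The differential at $z$ of the member indexed by $R$ is twice the restriction of $b(Rz,-)$ to $\Lambda$. It vanishes if and only if $Rz\in\Lambda^\perp=\Lambda$. Since $z$ is invertible and lies on $W$, the span of $\calN z$ is a $3$-dimensional subspace of $z^\perp$ containing $z$. So $z$ is a nonsingular point of $Y_\Lambda$ as soon as $\Lambda$ meets this subspace only in $\langle z\rangle$.

The points of $S$ containing $z$ form one family of maximal isotropic subspaces of the $8$-dimensional hyperbolic space $z^\perp/\langle z\rangle$. This family is a $k_v$-rational variety of dimension $6$. Its members containing a given nonzero vector form a subvariety of dimension at most $3$. Hence those that meet the $2$-dimensional image of $\calN z$ nontrivially form a closed subset of dimension at most $4$. Any $k_v$-point outside this subset lies in $\Omega_v$.
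\end{proof}

\subsection{An everywhere locally soluble section}\label{sec:global}

\begin{thm}\label{thm:section}
Assume that $W^\circ(k_v)\neq\emptyset$ for all places $v$. Let $\Sigma_0$ be a finite set of places, and for $v\in\Sigma_0$ let $\calU_v\subset W^\circ(k_v)$ be open and nonempty. Then there is a $\Lambda\in S(k)$ such that
\begin{enumerate}[(i)]
\item $Y_\Lambda$ is a quartic del Pezzo surface with irreducible discriminant,
\item $Y_\Lambda(k_v)\neq\emptyset$ for all places $v$, and
\item $Y_\Lambda(k_v)$ meets $\calU_v$ for all $v\in\Sigma_0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $v\notin\Sigma_0$ put $\calU_v=W^\circ(k_v)$, and define $\Omega_v$ for all $v$ as in Lemma~\ref{lem:local}. By Lemma~\ref{lem:geometry}(i) and Hilbert's irreducibility theorem, there is a $\Lambda_1\in S(k)$ whose discriminant is irreducible and separable. Then $Y_{\Lambda_1}$ is smooth and $\Lambda_1\notin Z$. By Lemma~\ref{lem:finite} and Hensel's lemma, there is a nonempty finite set $\Sigma\supset\Sigma_0$ such that $Y_{\Lambda_1}(k_v)\ne\emptyset$ for all $v\notin\Sigma$. The Galois group of an irreducible separable quintic contains a $5$-cycle. So, by the Chebotarev density theorem, there is a place $v_1\notin\Sigma$ at which the discriminant of $Y_{\Lambda_1}$ remains irreducible.

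We next construct a rational curve through $\Lambda_1$ that avoids $Z$. Extend a basis $e_1,\dots,e_5$ of $\Lambda_1$ to a hyperbolic basis by vectors $e_1^*,\dots,e_5^*$, and put
\[
\gamma(s):=\langle\, e_1^*+se_2,\ e_2^*-se_1,\ e_3^*+se_4,\ e_4^*-se_3,\ e_5\,\rangle .
\]
This defines a morphism $\gamma\colon\PP^1\to S$ with $\gamma(\infty)=\Lambda_1$. It maps $\A^1$ into the open set
\[
S^\circ:=\{\Lambda\in S:\dim(\Lambda\cap\Lambda_1)=1\}.
\]
Let $H\simeq \mathbb G_a^{10}\rtimes\GL_5$ be the stabilizer of $\Lambda_1$ in the orthogonal group of $Q_{g_0}$. For every field $F\supset k$, the group $H(F)$ acts transitively on $S^\circ(F)$, because any $\Lambda\in S^\circ(F)$ can be written as $\langle e_1^*,\dots,e_4^*,e_5\rangle$ for a suitable choice of the basis above.

By Lemma~\ref{lem:geometry}(ii), for each $s\in\A^1(\kbar)$ the set of $\eta\in H$ with $\eta\gamma(s)\in Z$ has codimension at least $2$. So the elements $\eta$ for which $\eta\gamma(\A^1)$ meets $Z$ lie in a proper closed subset of $H$. For $v\in\Sigma$, the nonempty open set $\Omega_v$ is Zariski dense in $S$, and so meets $S^\circ(k_v)$. Hence $\{\eta\in H(k_v):\eta\gamma(0)\in\Omega_v\}$ is open and nonempty. As $H$ is an open subset of an affine space, weak approximation gives an $\eta\in H(k)$ such that $\delta:=\eta\gamma$ satisfies
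\[
\delta(\PP^1)\cap Z=\emptyset,\qquad \delta(\infty)=\Lambda_1,\qquad \delta(0)\in\Omega_v\ \text{ for all } v\in\Sigma .
\]

The curve $\delta$ gives a family of good pencils over $\PP^1_k$. Goodness is an open condition and $\PP^1$ is proper. So this family extends to a family of good pencils over the projective line over the ring of $\Sigma'$-integers, for some finite set $\Sigma'\supset\Sigma\cup\{v_1\}$ containing the archimedean and dyadic places. By Lemma~\ref{lem:finite} and Hensel's lemma, $Y_{\delta(s)}(k_v)\neq\emptyset$ for every $v\notin\Sigma'$ and every $s\in\PP^1(k_v)$.

Finally, choose $s\in\PP^1(k)$ close to $0$ at the places of $\Sigma$ and close to $\infty$ at the places of $\Sigma'\setminus\Sigma$. Put $\Lambda=\delta(s)$. For $v\in\Sigma$ we have $\Lambda\in\Omega_v$. For $v\in\Sigma'\setminus\Sigma$, the smooth surface $Y_{\Lambda_1}$ has a $k_v$-point, and hence so does $Y_\Lambda$. This gives (ii) and (iii). By Krasner's lemma the discriminant of $Y_\Lambda$ is irreducible and separable over $k_{v_1}$, which gives (i).
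\end{proof}

\subsection{The proofs of Theorems~\ref{thm:FF}, \ref{thm:NF} and~\ref{thm:Main}}\label{sec:proof}

Let $\pi\colon V\to\PP^1$, $\alpha$ and $\scrS$ be as in Theorem~\ref{thm:Main}. Let $U\subset\PP^1\setminus\scrS$ be a dense open set over which $V$ is a Severi--Brauer scheme. For a field $F\supset k$ and a point $t\in U(F)$, the fiber $V_t$ has an $F$-point if and only if $\alpha(t)=0$. Choose the coordinate $T$ on $\PP^1$ so that $\infty=(1:0)$ lies in $U$. Let $f$ be the monic polynomial defining $\scrS$, write $K=k[\theta]=\prod_{i\in I}K_i$ as a product of fields, and let $\eps=(\eps_i)\in K^\times$ represent the residues of $\alpha$.

The class $\Cor_{K/k}(\eps,T-\theta)$ has the same residues as $\alpha$ on $\A^1$, and has residue $\Norm_{K/k}(\eps)$ at $\infty$. By Faddeev's exact sequence \cite[Theorem 6.9.1]{GS}, it differs from $\alpha$ by a constant. It follows that $\Norm_{K/k}(\eps)\in k^{\times2}$, and that
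\begin{equation}\label{eq:alpha}
\alpha(u:w)=\alpha(\infty)+\Cor_{K\otimes F/F}(\eps,u-\theta w)\qquad\text{for all } (u:w)\in U(F).
\end{equation}
Put
\[
\calR:=\Bigl\{a\in\F_2^I:\prod_i\Norm_{K_i/k}(\eps_i)^{a_i}\in k^{\times2}\Bigr\},
\qquad
\beta_a:=\sum_ia_i\Cor_{K_i/k}(\eps_i,T-\theta).
\]
For $a\in\calR$, the residue of $\beta_a$ at any closed point of $\PP^1$ is either trivial or equal to that of $\alpha$. Since $\pi^*\alpha=0$, the class $\pi^*\beta_a$ has no residues on $V$. By purity it lies in $\Br(V)$. The value of $\beta_a$ at $(u:w)\in U(F)$ is $\sum_i a_i\Cor_{K_i\otimes F/F}(\eps_i,u-\theta w)$.

\begin{lemma}\label{lem:descent}
Let $(P_v)\in V(\A_k)$ be orthogonal to $\pi^*\beta_a$ for all $a\in\calR$, and let $\Sigma_0$ be a finite set of places. Then there is a $c\in K^\times$ such that the variety $W$ attached to $(f,\eps,c)$ has the following properties.
\begin{enumerate}[(i)]
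\item For every place $v$ there is a point $z_v\in W^\circ(k_v)$ with $\tau(z_v)\in U$. For $v\in\Sigma_0$, we may take $\tau(z_v)$ as close to $\pi(P_v)$ as we wish.
\item If $F\supset k$ is a field and $z\in W^\circ(F)$ satisfies $\tau(z)\in U$, then $\alpha(\tau(z))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $\Sigma\supset\Sigma_0$ such that, for $v\notin\Sigma$, the class $\alpha(\infty)$ is trivial over $k_v$ and all the $\pi^*\beta_a$ with $a\in\calR$ vanish on $V(k_v)$. For $v\in\Sigma$, move $P_v$ slightly so that $\pi(P_v)=(u_v:w_v)$ lies in $U$. This does not change the values of the classes $\pi^*\beta_a$. For $v\notin\Sigma$, put $(u_v,w_v)=(1,0)$. In both cases $\alpha(u_v:w_v)=0$. Put $\ell_v=u_v-\theta w_v\in(K\otimes k_v)^\times$, and define
\[
e_i:=\sum_v\inv_v\Cor_{K_i\otimes k_v/k_v}(\eps_i,\ell_v)\in\tfrac12\mathbb Z/\mathbb Z\simeq\F_2 .
\]
The orthogonality hypothesis says that $e=(e_i)$ lies in $\calR^\perp\subset\F_2^I$.

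Multiplying one pair $(u_v,w_v)$ by $\lambda\in k_v^\times$ adds to $e$ the vector with entries $\inv_v(\Norm_{K_i/k}(\eps_i),\lambda)$. If $a\in\F_2^I$ is orthogonal to all such vectors, for all $v$ and $\lambda$, then $\prod_i\Norm_{K_i/k}(\eps_i)^{a_i}$ is a square in every $k_v$. It is then a square in $k$, so $a\in\calR$. Hence the span of these vectors contains $\calR^\perp$. After rescaling finitely many of the pairs $(u_v,w_v)$, we may assume that $e=0$.

Now, for each $i$, the local quaternion classes $(\eps_i,\ell_v)$ at the places of $K_i$ are almost all trivial, and their invariants sum to zero. By class field theory they come from a class in $\Br(K_i)$. This class is split by $K_i(\sqrt{\eps_i})$, since that is true everywhere locally, so it has the form $(\eps_i,c_i)$. Put $c=(c_i)$. For every $v$ we then have $\ell_v=cN(z_v)$ for some $z_v\in(L\otimes k_v)^\times$. In view of \eqref{eq:W}, this proves (i).

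By \eqref{eq:alpha}, the classes $\Cor_{K/k}(\eps,c)$ and $\alpha(\infty)$ agree over every $k_v$, so they are equal. If $z\in W^\circ(F)$ and $\tau(z)\in U$, then \eqref{eq:W} and \eqref{eq:alpha} give
\[
\alpha(\tau(z))=\alpha(\infty)+\Cor(\eps,cN(z))=\alpha(\infty)+\Cor(\eps,c)=0 .\qedhere
\]
\end{proof}

We will use the following two known facts about a quartic del Pezzo surface $Y$ over $k$.
\begin{enumerate}[(a)]
\item If the discriminant of $Y$ is irreducible, then $H^1(k,\Pic Y_{k^{\rm sep}})=0$, so $\Br(k)\to\Br(Y)$ is surjective \cite[Th\'eor\`eme 3.37]{Wit}. This vanishing depends only on the Galois action on the $16$ lines, so it is independent of the characteristic.
\item If $k$ is a global function field of odd characteristic and $Y(\A_k)^{\Br}\neq\emptyset$, then $Y(k)\neq\emptyset$. This is a theorem of Tian \cite{Tian}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
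Apply Lemma~\ref{lem:descent} to a point of $V(\A_k)^{\Br}$ and any nonempty finite set $\Sigma_0$. For $v\in\Sigma_0$, let $\calU_v\subset W^\circ(k_v)$ be a neighborhood of $z_v$ contained in $\tau^{-1}(U)$. Theorem~\ref{thm:section} gives an everywhere locally soluble quartic del Pezzo surface $Y\subset W$ with irreducible discriminant that meets $\tau^{-1}(U)$. So the generic point of $Y$ lies in $\tau^{-1}(U)$. By Lemma~\ref{lem:descent}(ii), applied with $F=k(Y)$, the restriction of $\tau$ to $Y$ lifts to a rational map $Y\dashrightarrow V$.

If $k$ is a function field, then $Y(k)\ne\emptyset$ by (a) and (b). If $k$ is a number field as in Theorem~\ref{thm:NF}, then $Y(k)\neq\emptyset$ by hypothesis. As $Y$ is smooth and $V$ is proper, the Lang--Nishimura lemma gives $V(k)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:FF} and~\ref{thm:NF}]
Let $\pi\colon\calG\to\PP^1$ be the projection to the pencil of quadrics containing $X$. Since $X$ is smooth, the singular members form an \'etale subscheme $\scrS\subset\PP^1$ of degree $5$. Over the complement of $\scrS$, the morphism $\pi$ is a Severi--Brauer scheme \cite[Proposition 4.2]{CV}. Its class is that of the even Clifford algebra of a form of rank $5$, so it is killed by $2$. Theorem~\ref{thm:Main} therefore shows that $\calG(k)\neq\emptyset$ if $\calG(\A_k)^{\Br}\neq\emptyset$, and the converse is global reciprocity. Finally, $\calG(k)\ne\emptyset$ if and only if $X$ has a quadratic point.
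\end{proof}

\section{Complements}\label{sec:complements}

\subsection{Weak approximation}

Over number fields the same construction also approximates the given local points.

\begin{thm}\label{thm:WA}
Let $k$ be a number field as in Theorem~\ref{thm:NF}, and let $V$ be as in Theorem~\ref{thm:Main}. Then $V(k)$ is dense in $V(\A_k)^{\Br}$.
\end{thm}

\begin{proof}
Let $(P_v)\in V(\A_k)^{\Br}$ and let $\Sigma_0$ be a nonempty finite set of places. We may assume that $P_v$ lies over $U$ for $v\in\Sigma_0$. Construct $Y$ as in the proof of Theorem~\ref{thm:Main}, with $\tau(\calU_v)$ contained in a small neighborhood of $\pi(P_v)$. Salberger and Skorobogatov \cite[Theorem 0.1]{SS} proved that on a quartic del Pezzo surface with a rational point over a number field, the rational points are dense in the Brauer--Manin set. By (a), $Y(k)$ is therefore dense in $Y(\A_k)$.

Choose $z\in Y(k)$ lying in $\calU_v$ for all $v\in\Sigma_0$, and put $t=\tau(z)$. By Lemma~\ref{lem:descent}(ii), the fiber $V_t$ is a projective space over $k$. Since $\pi$ is smooth over $U$, this fiber has a $k_v$-point close to $P_v$ for each $v\in\Sigma_0$. Weak approximation on $V_t$ completes the proof.
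\end{proof}

\subsection{Surfaces that always have quadratic points}

The examples of \cite{CV2} lie on a pair of singular quadrics that are conjugate over a quadratic field. This feature is necessary.

\begin{cor}
Let $k$ be a global function field of odd characteristic, or a number field as in Theorem~\ref{thm:NF}. Every quartic del Pezzo surface over $k$ whose discriminant has no irreducible factor of degree $2$ has a quadratic point.
\end{cor}

\begin{proof}
If the discriminant has two linear factors, then $\calG(\A_k)^{\Br}\ne\emptyset$ by the main theorem of \cite{LP} (see also \cite[Section 6]{CV}), and Theorem~\ref{thm:FF} or~\ref{thm:NF} applies.

Otherwise the discriminant is irreducible, or is the product of a linear form and an irreducible quartic. In the second case, $\calR$ is larger than $\{0,(1,1)\}$ only if the residue of $\alpha$ at the rational point of $\scrS$ is trivial. So in both cases each $\beta_a$ with $a\in\calR$ equals $0$ or $\alpha-\alpha(\infty)$, and $\pi^*\beta_a$ is constant. We have $\calG(\A_k)\neq\emptyset$ by \cite[Theorem 1.2]{CV}, and any adelic point satisfies the hypothesis of Lemma~\ref{lem:descent}. The proof of Theorem~\ref{thm:Main} uses nothing more.
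\end{proof}

\subsection{What remains open}

We have not removed the hypothesis from Theorem~\ref{thm:NF}. The Hasse principle for quartic del Pezzo surfaces with irreducible discriminant is open over number fields, and we do not know how to choose $\Lambda$ so that $Y_\Lambda$ falls under one of the known cases. What Theorem~\ref{thm:Main} shows unconditionally is that a surface with $\calG(\A_k)^{\Br}\neq\emptyset$ and no quadratic point would produce a quartic del Pezzo surface that has constant Brauer group and violates the Hasse principle. Such an example would thus contradict both Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups.

The argument is also specific to five degenerate fibers. With $r$ such fibers, $W$ is an intersection of $r-2$ quadrics in $\PP^{2r-1}$, and a maximal linear space on a split member cuts it in an intersection of $r-3$ quadrics in $\PP^{r-1}$. For $r=6$ this is in general a K3 surface.

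\end{document}
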